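\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\e}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Poi}{\operatorname{Poi}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\step}[1]{\par\vspace*{1.5mm}\noindent\textsc{#1}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[The tail $\sigma$-field of a lattice BRW]{The tail $\sigma$-field of the profile of a lattice branching random walk}
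\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Branching random walk, profile, tail $\sigma$-field, Poisson boundary, Biggins martingale, Edgeworth expansion, Hardy inequality}
\subjclass[2020]{Primary, 60J80; secondary, 60J50, 60F20}

\begin{abstract}
Consider a supercritical branching random walk on $\Z$ and let $L_n(k)$ be the number of particles at site $k$ at time $n$. The random coefficients in the Edgeworth expansion of the profile $L_n$ are derivatives of the limit $W_\infty$ of the Biggins martingale. We prove that no other randomness persists: the tail $\sigma$-field of the Markov chain $(L_n)$ is generated by the random analytic function $W_\infty$ on the domain of its $L^2$-convergence. This identifies the Poisson boundary of the space-time chain. The result concerns the exact occupation numbers at all sites, including the sparsely populated fronts. We assume Poisson reproduction, bounded steps, finite critical parameters and an explicit non-degeneracy condition, which holds for almost every intensity and for the simple branching random walk. In the latter case the Edgeworth coefficients at the center of the profile determine every tail event.
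\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the problem}
A \textit{branching random walk} (BRW) on $\Z$ starts with one particle at the origin. In each generation all particles are replaced by independent clusters of children. Let $L_n(k)$ count the particles at site $k$ at time $n$. The \textit{profiles} $L_0,L_1,\ldots$ form a Markov chain, and this chain never forgets its first steps entirely. Gr\"ubel and Kabluchko~\cite{GK} showed that $L_n(k)$ has an almost sure Edgeworth expansion to all orders in $n^{-1/2}$, and that chance enters it only through the derivatives of one random analytic function, the limit $W_\infty$ of the Biggins martingale~\cite{Biggins}. Analogous expansions hold for random trees~\cite{KMS}.

Is $W_\infty$ \textit{all} that the profile remembers? The expansion does not tell. A typical occupation number has of order $n$ digits, of which any fixed number of terms determines $O(\log n)$, and the expansion says nothing about the extreme particles. Further lasting randomness might be stored in the last digits, in fine oscillations of the profile, or in the recurring excursions of the fronts. All such randomness is collected in the \textit{tail $\sigma$-field}
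$$
\cT=\bigcap_{n\geq 0}\sigma(L_n,L_{n+1},\ldots).
$$
We show that $\cT$ is generated by $W_\infty$.

The paper is organized as follows. Section~\ref{subsec:GW} recalls what is known about boundaries of branching processes, and Section~\ref{subsec:assumptions} lists our assumptions. Results are stated in Section~\ref{sec:results} and proved in Section~\ref{sec:proofs}.

\subsection{Boundaries of branching processes}\label{subsec:GW}
Identifying $\cT$ is the same as finding all bounded harmonic functions of the space-time chain, that is, its Poisson boundary. For the supercritical Galton--Watson process this is classical: the tail is described by the limit of the normalized population size; see Lootgieter~\cite{Lootgieter}, and Overbeck~\cite{Overbeck} for Martin boundaries of related processes. For growing trees whose whole shape is observed, boundaries were computed by Evans, Gr\"ubel and Wakolbinger~\cite{EGW}; Gr\"ubel~\cite{Gruebel} discusses the general question of persisting randomness. The boundary theory of spatial branching processes was taken up by Kaimanovich and Woess~\cite{KW} and by Candellero and Hutchcroft~\cite{CH}. They prove that the normalized population converges to a random measure on the boundary of the underlying space. This produces tail variables, but does not describe $\cT$. We know of no earlier identification of $\cT$ for a supercritical BRW on a lattice.

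\subsection{Assumptions on the branching random walk}\label{subsec:assumptions}
Let $J\subset\Z$ be a finite set with extreme points $j_-<j_+$, and let $\vartheta_j>0$ for $j\in J$. Put
$$
m(z)=\sum_{j\in J}\vartheta_jz^j,\qquad \varphi(\beta)=\log m(\e^\beta).
$$

\step{Assumption A:} A particle at $k$ has independent $\Poi(\vartheta_j)$ numbers of children at the sites $k+j$, $j\in J$.

\step{Assumption B:} $m(1)>1$, and the differences of elements of $J$ generate $\Z$.

\step{Assumption C:} $\vartheta_{j_-}<1$ and $\vartheta_{j_+}<1$.

\vspace*{1.5mm}
Assumption C says that the equation $\beta\varphi'(\beta)=\varphi(\beta)$ has two finite solutions $\beta_-<0<\beta_+$. The fronts of the BRW then move with the speeds $\Gamma_\pm=\varphi'(\beta_\pm)$ and are sparsely populated. For $z\in\C\setminus\{0\}$ let
$$
\rho(z)=\frac{|m(z)|^2}{m(|z|^2)},\qquad \Lambda=\{z\colon \rho(z)>1\}.
$$
Note that $1\in\Lambda$. The \textit{Biggins martingale}, written in the variable $z=\e^\beta$, is
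$$
W_n(z)=m(z)^{-n}\sum_{k\in\Z}L_n(k)z^k .
$$
On $\Lambda$ it converges in $L^2$, and a.s.\ locally uniformly, to a random analytic function $W_\infty$; see~\cite{Biggins}. By the Kesten--Stigum theorem, $\{W_\infty(1)>0\}$ a.s.\ coincides with the event of survival. Our last assumption says that the boundary of $\Lambda$ is smooth and crosses the two circles $|z|^2=\e^{\beta_\pm}$ transversally.

\step{Assumption D:} If $\rho(z)=1$ and $|z|^2=\e^\beta$ with $\beta\in[\beta_-,\beta_+]$, then $zm'(z)/m(z)\neq\varphi'(\beta)$. If moreover $\beta=\beta_\pm$, then $zm'(z)/m(z)$ is not real.

\section{Results}\label{sec:results}

\subsection{The tail $\sigma$-field}

\begin{theorem}\label{theo:main}
Consider a branching random walk satisfying Assumptions A--D. Then, up to null sets,
$$
\cT=\sigma\bigl(W_\infty(z)\colon z\in\Lambda\bigr).
$$
\end{theorem}

Assumption D excludes only exceptional intensities.

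\begin{proposition}\label{prop:generic}
Fix $J$. Among the intensities satisfying Assumptions B and C, Assumption D holds on an open set of full Lebesgue measure. If $J=\{0,1\}$, it always holds and $\Lambda$ is a disc.
\end{proposition}

\subsection{Completeness of the Edgeworth expansion}
The random coefficients in the expansion of~\cite[Theorem~2.1]{GK} at the center of the profile are the derivatives of $\beta\mapsto W_\infty(\e^\beta)$ at $0$. If $\Lambda$ is connected, they determine $W_\infty$ on $\Lambda$. Hence:

\begin{corollary}\label{cor:edgeworth}
If Assumptions A--D hold and $\Lambda$ is connected, then $\cT$ is generated, up to null sets, by $W_\infty(1),W_\infty'(1),W_\infty''(1),\ldots$.
\end{corollary}

\begin{example}
Let each particle have a Poisson number of children, with mean in $(1,2)$, which independently step by $\pm1$ with probability $1/2$. The substitution $k\mapsto(k+n)/2$ leads to $J=\{0,1\}$, so Corollary~\ref{cor:edgeworth} applies. For any sequences $k_n$ and $A_n\subset\Z$, the Edgeworth coefficients therefore decide a.s.\ whether $L_n(k_n)\in A_n$ infinitely often, and whether the rightmost particle lies in $A_n$ infinitely often.
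\end{example}

\subsection{Harmonic functions and sufficiency}
Call $(h_n)$ \textit{harmonic} if $h_n(L_n)$ is a martingale.

\begin{corollary}\label{cor:harmonic}
Let Assumptions A--D hold.

\emph{(a)} The bounded harmonic functions are exactly those given by $h_n(L_n)=\E[f(W_\infty)\mid L_n]$ with $f$ bounded and measurable.

\emph{(b)} For every $j$ and every event $B\in\sigma(L_0,\ldots,L_j)$ we have $\P[B\mid L_n]\to\P[B\mid W_\infty]$ a.s.
\end{corollary}

Part (b) says that, in the limit, a complete census reveals about the early generations exactly as much as $W_\infty$ does.

\subsection{Related results, extensions and open questions}
The threshold $\rho=1$ is that of Kesten and Stigum~\cite{KS} for multitype processes. It also governs reconstruction from a census on trees~\cite{MP} and the fluctuations of complex Biggins martingales~\cite{IKM}. Two features distinguish our problem from the one with finitely many types. There is a continuum of modes on the threshold, and the fronts keep producing non-Gaussian noise. Conditioning on $W_\infty$ couples this noise over long times. That an exchange of intersection and supremum of $\sigma$-fields can fail is well known~\cite{Weizsaecker}, and here it has to be justified by quantitative estimates.

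Several tools are borrowed. The barrier and ballot arguments are standard~\cite{ABR,AS}. Propositions~\ref{prop:lower} and~\ref{prop:upper} are crude but uniform relatives of results of Pain~\cite{Pain} and Flath~\cite{Flath} on the population behind the front. That the front occasionally overshoots its typical position by a multiple of $\log n$ was discovered by Hu and Shi~\cite{HS}. Lemma~\ref{lem:hardy} is a discrete version of H\"ormander's weighted estimate~\cite{Hoermander}, and we use it in the manner of Agmon~\cite{Agmon}.

The Poisson law is used to have an explicit likelihood and simple second moments. We expect Theorem~\ref{theo:main} to hold for other reproduction laws and without Assumption D, but we do not prove this. Higher dimensions and the full Martin boundary also remain open.

\section{Proofs}\label{sec:proofs}

\subsection{Notation and method of proof}
Let $L$ and $L'$ be two copies of the chain that are conditionally independent given $W_\infty$. We must show that every tail variable takes the same value on both.

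The Fourier mode $z$ of the profile is multiplied by $m(z)$ in each generation, while the noise it receives grows by the factor $m(|z|^2)^{1/2}$. Modes with $\rho>1$ are thus recorded by $W_\infty$, and modes with $\rho<1$ are washed out. So $L'-L$ is roughly of the order of $\sqrt L$ (Section~\ref{subsec:predict}). Where the profile is large it is nearly Gaussian, and the copies can be coupled so that their difference minimizes a quadratic energy (Section~\ref{subsec:slab}). The remaining difference originates at the fronts. The modes with $\rho=1$ carry it into the bulk, and we show that it decays fast enough on the way (Section~\ref{subsec:energy}). Finally we add a few particles, too few to affect the tail, and wait until their descendants overshoot both fronts. The fluctuations of these descendants absorb what is left of the difference (Sections~\ref{subsec:bursts} and~\ref{subsec:proof_main}).

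We write $x=(t,k)$ and $x'=(t',k')$ for space-time sites, $L(x)=L_t(k)$, $e_j=(1,j)$, and
\begin{gather*}
Af(x)=\sum_{j\in J}\vartheta_jf(x-e_j),\qquad Pf=f-Af,\\
f^*(x)=\max_{j\in J}\max\{|f(x)|,|f(x-e_j)|\},\qquad |\nabla f|(x)=\max_{j\in J}|f(x)-f(x-e_j)|.
\end{gather*}
Given the past, the $L(x)$ of one generation are independent with laws $\Poi(AL(x))$. The \textit{noise} is $\xi=PL$; at time $0$ it equals $L_0$. The \textit{depth} of $x$ is
$$
y=y(x)=\min\{y_+,y_-\},\qquad y_+=\Gamma_+t-k,\qquad y_-=k-\Gamma_-t .
$$
When the two sides are symmetric we treat only $y=y_+$. Let $I$ be the Legendre transform of $\varphi$ and put
$$
p(x)=\E L(x),\qquad q(x)=\e^{-tI(k/t)},\qquad w(x)=\frac{(1+|y_+|)(1+|y_-|)}{(1+t)^{5/2}}\,q(x).
$$
The weight $w$, which is of order $t^{-3/2}(1+y)q$ for $y\geq0$, will turn out to be the typical size of $L$. Fix a compact interval $\cV\subset(j_-,j_+)$ containing $[\Gamma_-,\Gamma_+]$ in its interior. Positive constants $c,C$ may change from line to line. Always $p\leq q$, and by the local limit theorem for the tilted walk~\cite{Petrov,GK}, $p\asymp t^{-1/2}q$ if $k/t\in\cV$ and $t$ is large. Since $I''\geq c$, for $0<t'<t$,
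\begin{equation}\label{eq:concave}
q(x')q(x-x')\leq q(x)\exp\Bigl(-\frac{c\Delta^2}{\min\{t',t-t'\}}\Bigr),\qquad \Delta=|k'-t'k/t| .
\end{equation}
The reverse inequality holds with $C$ in place of $c$ if all slopes lie in $\cV$. Likewise
\begin{equation}\label{eq:edge}
q\leq\e^{\beta_+y_+-cy_+^2/t},\qquad q\geq\e^{\beta_+y_+-Cy_+^2/t}\ \text{ if }k/t\in\cV,\qquad q\geq\e^{cy}\ \text{ if }y\geq0 .
\end{equation}

The parameter $n$ tends to infinity, and we set
\begin{gather*}
a=\log\log n,\quad b=\log^2n,\quad b'=\log^3n,\quad t_0=\lceil\sqrt{\log n}\rceil,\quad t_1=\lceil\log^6n\rceil,\\
x_0=(t_0,\lfloor\varphi'(0)t_0\rfloor),\quad N=\lceil m(1)^{t_0/4}\rceil,\quad s=\lceil n^{0.49}\rceil,\quad R_0=n^{0.505},\quad R=n^{0.51}.
\end{gather*}
We write $f\preceq g$ if $f\leq n^{o(1)}g$ with a deterministic, uniform $o(1)$. A quantity is \textit{negligible} if it is $O(n^{-C})$ for every $C$. Expectations are unconditional, whereas \textit{whp} means with probability tending to $1$ given survival, uniformly in the time parameter $\nu$ used below.

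By the local limit theorem for the BRW~\cite{Biggins}, $L(x)/p(x)\to W_\infty(1)$ a.s.\ if $t\to\infty$ and $k-\varphi'(0)t$ stays bounded. Thus, whp,
\begin{equation}\label{eq:center}
L(x_0)\geq N,\qquad AL(x_0)\geq N^3 .
\end{equation}

\subsection{Estimates for bridges}
Give a path the product of the $\vartheta_j$ over its steps as weight. The paths from $x'$ to $x$ have total weight $p(x-x')$. After normalization they form a \textit{bridge} with exchangeable increments.

\begin{lemma}\label{lem:ballot}
Consider a bridge from $x'$ to $x$ with $u$ steps and slope in $\cV$, and let $f$ be $y_+$ or $y_-$.

\emph{(a)} It stays in $\{f\geq f(x')\}$ with probability at least $c(f(x)-f(x'))/u$.

\emph{(b)} It stays weakly on a prescribed side of its chord with probability at least $1/u$.

\emph{(c)} If $f(x')=\ell+a_1$ and $f(x)=\ell+a_2$ with $a_1,a_2\geq0$, it stays in $\{f\geq\ell\}$ with probability at most $C(1+a_1)(1+a_2)/u$.
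\end{lemma}
\begin{proof}
Let $f(x)>f(x')$ and repeat the increments periodically. A cyclic shift has the property in (a) if it starts at a time at which $f$ attains its minimum over the future. The values at consecutive such times differ by at most $C$, and $f$ gains $f(x)-f(x')$ per period. This gives (a). For (b), shift to an extremum of the signed distance from the chord.

For (c) we may assume $a_1\leq a_2$, by time reversal. Tilt the step law so that its mean is the slope of the bridge; then $f$ has drift $\mu=(a_2-a_1)/u$. By the local limit theorem, the first third and the reversed last third of the bridge have a bounded joint density with respect to two independent tilted walks. Optional stopping at the exit from $[\ell,\ell+\min\{\sqrt u,1/\mu\}]$ shows that the first walk stays above $\ell$ with probability at most $C(1+a_1)(u^{-1/2}+\mu)$. The second has drift $-\mu\leq0$ and does so with probability at most $\min\{1,C(1+a_2)u^{-1/2}\}$. Multiply the two bounds.
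\end{proof}

Let $G_t$ be the event that no particle has depth below $-a$ up to time $t$, and $G=\bigcap_tG_t$. Doob's inequality for the positive martingales $W_t(\e^{\beta_\pm})$ gives $\P[G]\to1$. By Lemma~\ref{lem:ballot}(c), and by $p\leq q$ for $t\leq Ca$,
\begin{equation}\label{eq:first}
\E[L(x);G_t]\preceq w(x)\qquad\text{for all }x .
\end{equation}

\begin{lemma}\label{lem:oneshot}
If $k/t\in\cV$ and $t$ is large, then $\P[L(x)\geq t^{-C}q(x)]\geq t^{-C}\min\{1,q(x)\}$.
\end{lemma}
\begin{proof}
Let $\varphi'(\beta)=k/t$. Let $X$ count the particles at $x$ all of whose ancestors satisfy $\beta(k'-t'k/t)\leq0$. By Lemma~\ref{lem:ballot}(b), $\E X\geq p(x)/t$. A particle at such a site $x'$ has on average at most $\e^{(t-t')\varphi(\beta)-\beta(k-k')}\leq\max\{1,q(x)\}$ descendants at $x$. Decomposing pairs according to their last common ancestor gives $\E X(X-1)\leq t\max\{1,q(x)\}\,\E X$. Now apply the Paley--Zygmund inequality.
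\end{proof}

\subsection{The size of the profile}
Let $\Omega=\{y\geq b\}$. Let $K(x',x)$ be the weight of the paths from $x'$ to $x$ whose points after the first lie in $\Omega$. Suppose the process starts with at most $N$ particles at the origin. Then $\E\xi(x)^2\leq Nq(x)$ for $t\geq1$, so with probability $1-O(n^{-3})$,
\begin{equation}\label{eq:noise}
|\xi(x)|\leq n^3\sqrt{q(x)}\qquad\text{for all }x\text{ with }1\leq t\leq3n .
\end{equation}
Iterate $L=AL+\xi$ inside $\Omega$. There $\sqrt q\leq\e^{-cb}q$, and $q(x')K(x',x)\leq q(x)$ by~\eqref{eq:concave}. Hence, on the event~\eqref{eq:noise}, for $x\in\Omega$ and $0\leq u<t\leq3n$,
\begin{equation}\label{eq:duhamel}
L(x)=\sum_{x'\in\Omega,\ t'=u}L(x')K(x',x)+\sum_{x'\notin\Omega,\ u\leq t'<t}L(x')K(x',x)+O(n^{-10}q(x)).
\end{equation}

\begin{proposition}\label{prop:lower}
Start with $N$ particles at the origin and fix $\eps>0$. With probability $1-O(n^{-3})$ we have $L(x)\succeq w(x)$ for all $x$ with $n^{0.2}\leq t\leq3n$, $y\geq0$ and $w(x)\geq n^\eps$.
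\end{proposition}
\begin{proof}
Since $N$ exceeds every power of $\log n$, Lemma~\ref{lem:oneshot} shows that, outside an event of negligible probability, $L(x')\geq t_1^{-C}q(x')$ at all $x'\in\Omega$ with $t'=t_1$.

Let $y=y_+(x)\geq b'$ and $t\geq n^{0.1}$. Take $t'=t_1$ and $k'=\lfloor\min\{t_1k/t,\Gamma_+t_1-b\}\rfloor$. Then $\Delta\leq b+1$, so $q(x')q(x-x')\geq cq(x)$, and $b\leq y_+(x')\leq y/2$. By Lemma~\ref{lem:ballot}(a), the bridge from $x'$ to $x$ stays in $\{y_+\geq b\}$ with probability at least $cy/t$. After $u$ steps its chord has distance at least $c(t_1+u)$ from the left boundary of $\Omega$. By Hoeffding's inequality for sampling without replacement, it crosses that boundary with negligible probability. So $q(x')K(x',x)\geq cw(x)$, and~\eqref{eq:duhamel} with $u=t_1$ gives $L(x)\succeq w(x)$.

If $0\leq y<b'$, take $x'$ at time $t-t_1$ with $y_+(x')\in[2b',2b'+1)$. By~\eqref{eq:edge}, $q(x-x')\asymp\e^{-\beta_+(2b'-y)}$. By Lemma~\ref{lem:oneshot} and the previous case, the number of particles at $x'$ with a descendant at $x$ dominates a binomial variable of mean $\succeq w(x')q(x-x')\geq cw(x)$. Chernoff's bound finishes the proof.
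\end{proof}

Moving the origin by $O(t_0)$ changes $w$ by a factor $n^{o(1)}$ at the sites in question. So for a process started with $N$ particles at $x_0$, and by~\eqref{eq:center} for the original process, whp
\begin{equation}\label{eq:lower}
L\succeq w\qquad\text{on }\{n/2\leq t\leq3n,\ y\geq b\}.
\end{equation}

\begin{proposition}\label{prop:upper}
Let $\nu\in[n,2n+R]$. The following hold whp.

\emph{(a)} $L\preceq(1+|t-\nu|/y^3)\,w$ on $\{n/2\leq t\leq3n,\ y\geq b'/2\}$.

\emph{(b)} There are random $c_\pm>0$ such that $L=(1+o(1))c_\pm w$ uniformly on $\{|t-\nu|\leq2R,\ n^{0.175}\leq y_\pm\leq n^{0.49}\}$.
\end{proposition}
\begin{proof}
(a) Use~\eqref{eq:duhamel} with $u=0$. Only sites $x'\notin\Omega$ adjacent to $\Omega$ contribute, and there are $O(1)$ of them at each time $t'$. Let $X_{t'}$ be the sum of $L(x')/q(x')$ over these. By~\eqref{eq:first}, $\E[X_{t'};G]\preceq (t')^{-3/2}$. Put $n_0=\lfloor n/4\rfloor$. Markov's inequality and a union bound over dyadic $u$ give, whp,
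\begin{equation}\label{eq:entries}
\sum_{t'<n_0}X_{t'}\preceq1,\qquad \sum_{t'\geq n_0,\ |t'-\nu|\leq u}X_{t'}\preceq un^{-3/2}\quad(1\leq u\leq 3n).
\end{equation}
For $y=y_+(x)$, Lemma~\ref{lem:ballot}(c) and~\eqref{eq:concave} yield
$$
q(x')K(x',x)\preceq q(x)\,y\,(t-t')^{-3/2}\e^{-c\Delta^2/(t-t')}.
$$
Two cases need comment. If $x'$ is at the left boundary, then $y_+(x')\leq Ct'\leq C(\Delta+b)$, and this factor is absorbed by $\e^{-c\Delta^2/t'}$. If the slope of $x-x'$ is outside $\cV$, then $\Delta\geq c(t-t')$, and $K(x',x)\leq q(x-x')$ suffices.

By~\eqref{eq:entries}, the times $t'<n_0$ contribute $\preceq w(x)$. For $t'\geq n_0$ we have $\Delta\geq cy$. Summing over dyadic $u\geq y^2$, these times contribute
\begin{equation}\label{eq:late}
\preceq q(x)\sum_uyu^{-3/2}(u+|t-\nu|)n^{-3/2}\preceq n^{-3/2}q(x)\bigl(1+|t-\nu|/y^2\bigr).
\end{equation}

(b) Use~\eqref{eq:duhamel} with $u=n_0$. By~\eqref{eq:late}, the second sum is $\preceq n^{-0.015}w(x)$. Tilt the steps by $\beta_+$, and let $Y$ be the coordinate $y_+$ of the walk run backwards from $x$. It is centered, with step variance $\sigma^2=\varphi''(\beta_+)$. With $T=t-n_0$ and $y'=y_+(x')$, up to a negligible error from the left boundary,
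$$
\e^{-\beta_+(y-y')}K(x',x)=\P\Bigl[\min_{u\leq T}Y_u\geq b,\ Y_T=y'\Bigr]=:K_T(y,y').
$$
Let $\phi_T$ be the centered normal density of variance $\sigma^2T$. We claim that
\begin{equation}\label{eq:kernel}
K_T(y,y')=-2y\,\phi_{\nu-n_0}'(y')+O(yn^{-1.01}).
\end{equation}
If $y'\leq n^{0.45}$, both main terms are $O(yn^{-1.05})$, by Lemma~\ref{lem:ballot}(c). Otherwise the barrier has a negligible effect in the last $T'=\lfloor n^{0.8}\rfloor$ steps. The transition probability over these steps is $\phi_{T'}+O(1/T')$ by~\cite{Petrov}, and $\phi_{T'}=O(n^{-0.4})$, $\phi'_{T'}=O(n^{-0.8})$. By the Koml\'os--Major--Tusn\'ady theorem~\cite{KMT}, $Y$ stays within distance $b$ of a Brownian motion up to time $T$, with probability $1-O(n^{-10})$. This Brownian motion stays positive up to time $T-T'$ with probability $O(y/\sqrt n)$, and its minimum lies in $[0,2b]$ with probability $O(b/\sqrt n)$. By the reflection principle,
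$$
K_T(y,y')=\phi_T(y'-y)-\phi_T(y'+y)+O(byn^{-1.3}+bn^{-0.9}).
$$
Taylor's formula gives~\eqref{eq:kernel}, because $n^{0.175}\leq y\leq n^{0.49}$ and $|t-\nu|\leq2R$.

By~\eqref{eq:first} and~\eqref{eq:edge}, $\sum_{t'=n_0}L(x')\e^{-\beta_+y'}\preceq n^{-1/2}$ whp. So $L(x)=y\e^{\beta_+y}(Z+O(n^{-1.505}))$ with $Z$ not depending on $x$. In our range $w$ is asymptotic to $y\e^{\beta_+y}$ times a constant of order $n^{-3/2}$. Finally, $Z\succeq n^{-3/2}$ by~\eqref{eq:lower}.
\end{proof}

\subsection{Predicting the profile from $W_\infty$}\label{subsec:predict}

\begin{proposition}\label{prop:predict}
Let $n/2\leq t\leq3n$. There are real, $W_\infty$-measurable random variables $\Phi(x)$ and $\Phi_1(x)$ such that

\emph{(a)} $\E(L(x)-\Phi(x))^2\leq Cnq(x)$ if $y\geq0$;

\emph{(b)} $\E[(L(x)-\Phi_1(x))^2;G]\preceq w(x)$ if $-a\leq y\leq n^{0.3}$.
\end{proposition}
\begin{proof}
Write $L_t(z)$ and $\xi_t(z)$ for generating functions. The $\xi_u(z)$, $u\geq0$, are orthogonal, $\E|\xi_u(z)|^2=m(|z|^2)^u$, and
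\begin{equation}\label{eq:modes}
L_t(z)=\sum_{u\leq t}\xi_u(z)m(z)^{t-u},\qquad L_t(z)-W_\infty(z)m(z)^t=-\sum_{u>t}\xi_u(z)m(z)^{t-u},
\end{equation}
the latter for $z\in\Lambda$.

(a) Let $\varphi'(\beta)=k/t$ and $z=\e^{\beta/2+i\theta}$, and put
$$
\Phi(x)=\frac1{2\pi}\int_{\{\rho(z)>1+1/n\}}W_\infty(z)m(z)^tz^{-k}\,d\theta .
$$
The first expression in~\eqref{eq:modes} has second moment at most $Cn\,m(|z|^2)^t$ where $\rho\leq1+1/n$, and the second has the same bound where $\rho>1+1/n$. Since $m(|z|^2)^t|z|^{-2k}=q(x)$, Cauchy's formula gives (a).

(b) Now let $z=\e^{\beta_+/2+i\theta}$ and $\alpha(\theta)=m(z)\e^{-\varphi(\beta_+)/2}$. By Assumption D, the set $\Theta=\{|\alpha|=1\}$ is finite and $\bigl|\log|\alpha|\bigr|\geq c\delta$, where $\delta(\theta)$ is the distance to $\Theta$ (put $\delta=1$ if $\Theta$ is empty). Let $g_u=\alpha^u\mathbf 1_{\{|\alpha|\leq1\}}$ for $u\geq0$ and $g_u=-\alpha^u\mathbf 1_{\{|\alpha|>1\}}$ for $u<0$. With $\bar L=\e^{-\beta_+y_+/2}L$ and $\bar\xi=\e^{-\beta_+y_+/2}\xi$, \eqref{eq:modes} becomes
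$$
\sum_l\bar L(t,l)\e^{il\theta}-\mathbf 1_{\{|\alpha|>1\}}W_\infty(z)\alpha^t=\sum_{t'\geq0}g_{t-t'}(\theta)\sum_{k'}\bar\xi(x')\e^{ik'\theta}.
$$
The series converges in $L^1(\P\otimes d\theta)$, since its tails have $L^2(\P)$-norm $O(\delta^{-1/2})$.

We remove the jumps of $g_u$ by using sites beyond the front. Let $d=\lceil y+a\rceil+1$. A Vandermonde system yields bounded $\gamma_l$ such that
$$
\chi(\theta)=1-\sum_{0\leq l<|\Theta|}\gamma_l\e^{-i(d+l)\theta}
$$
vanishes on $\Theta$. Multiply the identity by $\chi(\theta)\e^{-ik\theta}/2\pi$ and integrate. On $G$ the sites $(t,k+d+l)$ are empty, so the left side becomes $\bar L(x)$ minus a function of $W_\infty$; its real part defines $\e^{-\beta_+y/2}\Phi_1(x)$. The right side becomes $\sum_{x'}\bar\xi(x')\hat f_{t-t'}(k'-k)$, where $\hat f_u(l)=\frac1{2\pi}\int f_u\e^{il\theta}d\theta$ and $f_u=g_u\chi$.

The function $f_u$ is continuous and piecewise smooth. With $U=1+|u|$ we have $|g_u|\leq C\e^{-cU\delta}$, $|\chi|\leq C\min\{1,d\delta\}$ and $|\chi'|\leq Cd$. Hence $\|f_u\|_2^2\leq C\min\{U^{-1},d^2U^{-3}\}$ and $\|f_u'\|_2^2\leq Cd^2/U$. By Plancherel's identity,
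$$
\sum_l(d+U+|l|)|\hat f_u(l)|^2\leq C\min\{d/U,\,d^2/U^2\}.
$$
On $G$ we may multiply $\bar\xi(x')$, $t'\geq1$, by $\mathbf 1_{G_{t'-1}}$. These variables are orthogonal. By~\eqref{eq:first} and~\eqref{eq:edge}, their second moments are
$$
\preceq(1+|y_+(x')|)(1+t')^{-3/2}\preceq(d+|t-t'|+|k'-k|)(1+t')^{-3/2}.
$$
So the times $t'\geq n/4$ contribute $\preceq dn^{-3/2}$ to the second moment, and the earlier ones $\preceq d^2n^{-2}$. Finally, $dn^{-3/2}\e^{\beta_+y}\preceq w(x)$.
\end{proof}

\subsection{A Hardy inequality}
Let $\kappa=y^{-2}+n^{-1}$ and $\|f\|_w^2=\sum_xf(x)^2/w(x)$. Define
$$
Qf(x)=\sum_j\vartheta_j(j-k/t)f(x-e_j),\qquad Q_\pm f(x)=\sum_j\vartheta_j(j-\Gamma_\pm)f(x-e_j).
$$

\begin{lemma}\label{lem:hardy}
For real $V$ supported in $\{n/2\leq t\leq3n,\ y\geq b\}$,
$$
\|\sqrt\kappa\,V\|_w\leq C\|PV\|_w,\qquad \|Q_\pm V/y_\pm\|_w\leq(1+o(1))\|PV\|_w .
$$
\end{lemma}
\begin{proof}
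\textsc{Step 1.} Let $P^{\mathsf T}$ be the transpose of $P$ and
$$
\Delta_{ij}(x)=\log\frac{w(x)\,w(x-e_i-e_j)}{w(x-e_i)\,w(x-e_j)} .
$$
Expand both squares below, and shift the summation variable of each term of the second by the sum of the two steps involved. This gives
$$
\|PV\|_w^2-\sum_xw\,\bigl(P^{\mathsf T}(V/w)\bigr)^2=\sum_x\frac1{w(x)}\sum_{i,j\in J}\vartheta_i\vartheta_j\bigl(1-\e^{\Delta_{ij}(x)}\bigr)V(x-e_i)V(x-e_j).
$$
By Taylor's formula, with $v=k/t$,
$$
1-\e^{\Delta_{ij}}=\frac{I''(v)}t(i-v)(j-v)+\sum_\pm\frac{(i-\Gamma_\pm)(j-\Gamma_\pm)}{y_\pm^2}+O(y^{-3}+n^{-2}).
$$
The error is $o(\kappa)$, and $w$ and $\kappa$ are comparable at neighboring sites. Therefore
\begin{equation}\label{eq:commutator}
\|PV\|_w^2\geq\frac cn\|QV\|_w^2+\sum_\pm\|Q_\pm V/y_\pm\|_w^2-o(1)\|\sqrt\kappa\,V\|_w^2 .
\end{equation}
Since $Q_\pm V=QV+O(y_\pm/n)V^*$, the right side is at least $c\|\sqrt\kappa\,QV\|_w^2-o(1)\|\sqrt\kappa\,V\|_w^2$.

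\step{Step 2.} We claim that
\begin{equation}\label{eq:elliptic}
\|\sqrt\kappa\,V\|_w^2\leq C\|\sqrt\kappa\,PV\|_w^2+C\|\sqrt\kappa\,QV\|_w^2 .
\end{equation}
Between $x$ and $x-e_j$ the weight $w/\kappa$ changes by the factor $(1+o(1))\e^{\beta j-\varphi(\beta)}$, where $\varphi'(\beta)=k/t$. Conjugate $P$ and $Q$ with $\sqrt{w/\kappa}$ and freeze $\beta$. Up to errors of norm $o(1)$, we obtain convolution operators on $\Z^2$ with symbols
$$
1-\e^{i\omega}\frac{m(z)}{m(|z|^2)^{1/2}}\qquad\text{and}\qquad \e^{i\omega}\frac{zm'(z)-\varphi'(\beta)m(z)}{m(|z|^2)^{1/2}},\qquad z=\e^{\beta/2+i\theta}.
$$
By Assumption D they have no common zero, so the sum of their squared moduli is bounded below, uniformly in $\beta\in[\beta_-,\beta_+]$. Plancherel's identity proves~\eqref{eq:elliptic} for $V$ supported in a square of side $O(\sqrt n)$. For general $V$, use a partition $\sum_l\phi_l^2=1$ into such squares with $|\nabla\phi_l|=O(n^{-1/2})$; the commutators contribute $O(1/n)\|\sqrt\kappa\,V\|_w^2$.

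Steps 1 and 2 together give the first inequality. The second then follows from~\eqref{eq:commutator}.
\end{proof}

\subsection{Coupling in a slab}\label{subsec:slab}
From now on $L$ and $L'$ are conditionally independent copies given $W_\infty$. They share $\Phi$ and $\Phi_1$, and they survive or die together. Fix $\nu\in[n,2n]$ and let
$$
B=\{|t-\nu|\leq R,\ y\geq b'\},\qquad B^+=B\cup\bigcup_j(B+e_j).
$$
Call a function $f$ \textit{$C$-admissible} if $|f-\Phi|\leq n^C\sqrt q$ on $\{|t-\nu|\leq2R,\ y\geq b'/2\}$. By Proposition~\ref{prop:predict}(a), $L$ and $L'$ are $2$-admissible whp. Hence, by~\eqref{eq:lower} and~\eqref{eq:noise}, on this set we have whp $\Phi=(1+o(1))L$ and $|P\Phi|\leq n^4\sqrt q$. In particular, \eqref{eq:lower} and Proposition~\ref{prop:upper} apply to $\Phi$ there.

Put $\langle f,g\rangle_\Phi=\sum_{B^+}fg/\Phi$. Let $H$ minimize $\|PH\|_\Phi$ among the real functions equal to $L'-L$ outside $B$. Thus
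\begin{equation}\label{eq:harmonic}
\langle PH,PV\rangle_\Phi=0\qquad\text{for all }V\text{ supported in }B .
\end{equation}
Let $D=\lfloor H\rfloor$ and $L''=L+D$. (If $\Phi$ is not positive on $B^+$, let $H=L'-L$.) Then $L''=L'$ outside $B$.

\begin{proposition}\label{prop:coupling}
Given survival, the total variation distance between the laws of $L''$ and $L'$ tends to $0$, uniformly in $\nu$. Moreover, $|H|\leq n^C\sqrt w$ near $B$ whp.
\end{proposition}
\begin{proof}
Whp $\|PH\|_\Phi\leq\|P(L'-L)\|_\Phi\leq n^C$. Lemma~\ref{lem:hardy}, applied to $H-(L'-L)$, gives the bound on $H$.

Let $\cG$ be generated by the values of $L$ and $L'$ outside $B$. Both $W_\infty$ and $H$ are $\cG$-measurable. Let $\mu$ and $\mu'$ be the conditional laws of $L$ and $L'$ given $\cG$. By conditional independence, each gives a configuration $f$ with the appropriate values outside $B$ a probability proportional to
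$$
\prod_{x\in B^+}\e^{-Af(x)}\frac{Af(x)^{f(x)}}{f(x)!}.
$$
If $f$ is $C$-admissible for a fixed $C$, Stirling's formula shows that the logarithm of each factor is
$$
-\frac{(Pf)^2}{2\Phi}-\frac12\log(2\pi\Phi)+O(n^{C'}q^{-1/2}).
$$
The errors are negligible, because $q\geq\e^{cb'}$. Next,
$$
\|P(f+H)\|_\Phi^2-\|Pf\|_\Phi^2=2\langle Pf,PH\rangle_\Phi+\|PH\|_\Phi^2
$$
does not depend on the values of $f$ in $B$, by~\eqref{eq:harmonic}. Replacing $H$ by $D$ changes it by a negligible amount. So there is a $\cG$-measurable $Z$ with $\mu'(f+D)=(1+o(1))Z\mu(f)$ whenever $f$ or $f+D$ is $2$-admissible. Whp this set of configurations has mass $1-o(1)$ under both $\mu$ and $\mu'(\cdot+D)$. Hence $Z=1+o(1)$, and the two measures are close in total variation.
\end{proof}

Since $L''$ and $L'$ have the same limit $W_\infty$, everything known whp about $L'-\Phi_1$ holds whp for $L''-\Phi_1$. Applying Proposition~\ref{prop:predict}(b) and Markov's inequality to both copies, we get the following. For any deterministic $\omega\geq0$ on $\{n/2\leq t\leq3n,\ -a\leq y\leq n^{0.3}\}$, whp
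\begin{equation}\label{eq:mass}
\sum_x\omega D^2/w\preceq\sum_x\omega .
\end{equation}

\subsection{The energy of the difference}\label{subsec:energy}
Let $\tau$ be uniform on $\{\nu+s,\ldots,\nu+2s\}$ and independent of $(L,L')$. Put
$$
r(x)=\min\{\max\{y,b'\},\sqrt n\},\qquad \cC=\{x\colon0\leq\tau-t\leq2r(x)\},
$$
and let $\cD=((PD)^2+r^{-2}(D^*)^2)/w$, with $\cD=0$ where $D^*=0$.

\begin{proposition}\label{prop:energy}
Whp, $D^*=0$ at all sites of $\cC$ where $w<n^{-0.002}$, and
$$
\sum_{x\in\cC,\ y\leq3\sqrt s}\cD(x)\preceq1,\qquad \sum_{x\in\cC,\ y\geq\sqrt s/2}\cD(x)\preceq n^{-0.03}.
$$
\end{proposition}
\begin{proof}
On $G$ all sites of depth below $-a$ are empty. Only $\preceq1$ sites of $\cC$ have $y\geq-a-C$ and $w<n^{-0.002}$. So the first claim follows from~\eqref{eq:first}. Where $y\geq b'/2$, replacing $D$ by $H$ changes all sums by negligible amounts.

\step{Step 0.} For $\chi$ supported in $B$ put
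$$
S_l(x)=\sum_j\vartheta_j\bigl(\chi(x-e_j)-\chi(x)\bigr)^lH(x-e_j),\qquad l=1,2 .
$$
Then $P(\chi H)=\chi PH-S_1$ and $P(\chi^2H)=\chi^2PH-2\chi S_1-S_2$. By~\eqref{eq:harmonic} with $V=\chi^2H$,
\begin{equation}\label{eq:agmon}
\|P(\chi H)\|_\Phi^2=\|S_1\|_\Phi^2+\langle PH,S_2\rangle_\Phi .
\end{equation}
Since $|PH|\leq CH^*$, it follows that
\begin{equation}\label{eq:cacc}
\|P(\chi H)\|_\Phi+\|\chi PH\|_\Phi\leq C\bigl\||\nabla\chi|H^*\bigr\|_\Phi .
\end{equation}

\step{Step 1.} Condition on $\tau$. By~\eqref{eq:mass}, the sum of $r^{-2}(D^*)^2/w$ over $\{|t-\tau|\leq20r,\ y\leq20\sqrt s\}$ is $\preceq1$, since each dyadic range of $r$ contributes $O(1)$ to $\sum r^{-2}$. This also bounds the terms $(PD)^2/w$ with $y\leq8b'$. For dyadic $\ell\in[4b',3\sqrt s]$, apply~\eqref{eq:cacc} with $|\nabla\chi|\leq C/\ell$, where $\chi=1$ on $\{\ell\leq y\leq2\ell,\ |t-\tau|\leq4\ell\}$ and $\chi=0$ outside $\{\ell/2\leq y\leq4\ell,\ |t-\tau|\leq5\ell\}$. On this set $w\preceq\Phi\preceq w$, by~\eqref{eq:lower} and Proposition~\ref{prop:upper}(a) with center $\tau$. This proves the first bound.

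\step{Step 2.} Let $\ell_0=n^{0.18}$, $\ell_1=n^{0.47}$, $\ell_2=n^{0.48}$, and
$$
\eta(t)=\bigl(\e^{-|t-\nu|/R_0}-\e^{-R/R_0}\bigr)_+,\qquad M(\ell)=\sum_{\ell/2\leq y\leq4\ell}\eta^2y^{-2}H^2/w .
$$
Terms with $|t-\nu|>R/2$ are negligible and will be omitted. Elsewhere $|\nabla\eta|\leq C\eta/R_0$. By~\eqref{eq:mass},
\begin{equation}\label{eq:M0}
M(\ell_0)\preceq R_0/\ell_0 .
\end{equation}
In the part of $B^+$ where $y\geq\ell_0/2$ we have $w\preceq\Phi\preceq w$, because $R\leq y^3$. Let $\ell_0\leq\ell\leq\ell_1$. Let $\chi$ be $\eta$ times a function of $y$ that rises linearly from $0$ at $\ell$ to $1$ at $2\ell$ and then stays equal to $1$. Lemma~\ref{lem:hardy} and~\eqref{eq:cacc} give
$$
\|\sqrt\kappa\,\chi H\|_w^2+\|\chi PH\|_w^2\preceq M(\ell)+R_0^{-2}\|\chi H\|_w^2 .
$$
The last term can be absorbed on the left, since $\kappa\geq n^{0.01}R_0^{-2}$. Hence
\begin{equation}\label{eq:outer}
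\sum_{y\geq3\ell}\eta^2\bigl((PH)^2+\kappa(H^*)^2\bigr)/w\preceq M(\ell),\qquad\text{and so}\qquad M(\ell_2)\preceq M(\ell).
\end{equation}

\step{Step 3.} Here the constant $1$ in Lemma~\ref{lem:hardy} matters. Let $8\ell_0\leq\ell\leq\ell_1$ and $g(y)=(y/\ell+\ell/y)^{-0.9}$. Then $|g'|\leq0.9g/y$ and $|g''|\leq Cg/y^2$. Take $\chi=\eta\,g(y_+)\,\zeta(y_+)$, where $\zeta$ equals $1$ on $[2\ell_0,\ell_2]$, vanishes outside $[\ell_0,2\ell_2]$, and is linear on the two layers in between. Put $V=\chi H$ and $\cE=\|PV\|_w^2$.

By Proposition~\ref{prop:upper}(b), $\Phi=(1+o(1))c_+w$ near the support of $\chi$, and $c_+$ cancels from~\eqref{eq:agmon}. The two layers contribute at most
$$
\cE_0=C(\ell_0/\ell)^{1.8}M(\ell_0)+C(\ell/\ell_2)^{1.8}M(\ell_2)
$$
to its right side. Outside the layers, since $1/R_0=o(1/y)$,
$$
S_1=\frac{g'}g\,Q_+V+o(1/y)V^*,\qquad |PH\cdot S_2|\leq Cy^{-2}\bigl(|PV|+V^*/y\bigr)V^* .
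$$
By Lemma~\ref{lem:hardy}, these terms contribute at most $(0.81+o(1))\cE$ and $o(1)\cE$. Therefore $\cE\leq C\cE_0$. By the same lemma, the part of $M(\ell)$ near the right front is at most $C\cE$. Add the corresponding bound for the left front, and absorb $M(\ell_2)$ by means of~\eqref{eq:outer}. With~\eqref{eq:M0} we obtain
\begin{equation}\label{eq:decay}
M(\ell)\preceq(R_0/\ell_0)(\ell_0/\ell)^{1.8},\qquad8\ell_0\leq\ell\leq\ell_1 .
\end{equation}

\step{Step 4.} A given site lies in $\cC$ with probability at most $Cr/s$, and $\eta\geq c$ on $\cC$. Also $r^{-2}\leq\kappa$ for $y\geq b'$. By~\eqref{eq:outer} and~\eqref{eq:decay}, the average over $\tau$ of the second sum is
$$
\preceq\frac1s\max_{\sqrt s/6\leq\ell\leq\ell_1}\ell M(\ell)+\frac{\sqrt n}sM(\ell_1)
\preceq\frac{R_0}s\Bigl[\Bigl(\frac{\ell_0}{\sqrt s}\Bigr)^{0.8}+n^{0.03}\Bigl(\frac{\ell_0}{\ell_1}\Bigr)^{0.8}\Bigr]\preceq n^{-0.037}.
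$$
Markov's inequality completes the proof.
\end{proof}

\subsection{Overshooting the fronts and absorbing a difference}\label{subsec:bursts}

\begin{lemma}\label{lem:bursts}
Let $\tilde L$ start with $N$ particles at $x_0$. There is a stopping time $\nu\in[n,2n]$ such that, with probability tending to $1$,
$$
A\tilde L\succeq n^{0.005}w\qquad\text{on }\{\nu+s/2\leq t\leq\nu+2s,\ 0\leq y\leq3\sqrt s,\ w\geq n^{-0.002}\}.
$$
\end{lemma}
\begin{proof}
Define $d$ by $\e^{\beta_+d}=n^{0.76}$. For a time $t\in[n,2n]$, let $x''$ be the site at time $t+t_1$ with $y_+\in[d,d+1)$. The \textit{right attempt} at time $t$ succeeds if there is a particle at $x''$ and a chosen one of these has at least $N$ descendants at $x''+x_0$. Left attempts are defined symmetrically.

By~\eqref{eq:lower}, with probability tending to $1$ the site with $y_+\in[2b',2b'+1)$ carries $\succeq n^{-3/2}\e^{2\beta_+b'}$ particles at all times in $[n,2n]$. By Lemma~\ref{lem:oneshot} and~\eqref{eq:edge}, each of them has a descendant at $x''$ with probability $\succeq\e^{-\beta_+(2b'-d)}$. In view of~\eqref{eq:center}, the attempt succeeds with conditional probability $\succeq n^{-0.74}$, given the past, whenever this supply is present. If it is absent, replace the attempt by an independent coin. The outcomes of attempts made $2t_1$ generations apart then dominate independent trials.

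Divide $[n,2n]$ into blocks of length $2s$. Make right attempts in the first half of each block and left attempts in the second half, each completed within its half. A block contains successes of both kinds with conditional probability $\succeq(sn^{-0.74})^2\succeq n^{-0.5}$. There are of order $n^{0.51}$ blocks, so such a block exists with probability tending to $1$. Let $\nu$ be the end of the first one, and $\nu=2n$ if there is none.

By a union bound, Proposition~\ref{prop:lower} with $\eps=0.001$ holds for the descendants of all groups of $N$ particles produced in successful attempts. At the times in the lemma, the two relevant groups have age of order $s$. The right one started at depth $d+O(t_0)$, which is less than $y$ if $w\geq cn^{-0.002}$. By~\eqref{eq:edge}, at such a site with $y\leq4\sqrt s$ it has
$$
\succeq s^{-3/2}(1+y-d)\,\e^{\beta_+(y-d)}\succeq n^{-1.495}y\e^{\beta_+y}\succeq n^{0.005}w
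$$
descendants. The left one is treated in the same way.
\end{proof}

\begin{lemma}\label{lem:shift}
Let $\tilde L$ be a BRW with a given state at time $\tau_0<\tau$. Let $F$ be a deterministic, finitely supported, integer-valued function that vanishes for $t\leq\tau_0$. Let $\mu_0$ be a deterministic positive function on $U=\{t\leq\tau,\ F^*\neq0\}$, and put $\eps=\sum_U(F^*+(PF)^2)/\mu_0$. Then the total variation distance between the laws of $\tilde L_\tau+F_\tau$ and $\tilde L_\tau$ is at most
$$
\P[A\tilde L<\mu_0\text{ somewhere on }U]+C\sqrt\eps .
$$
\end{lemma}
\begin{proof}
We may assume that $\eps$ is small. Put $X=\tilde L+F$ and $\mu=A(X-F)$. Given the past, $X(x)$ has the law of $\Poi(\mu)+F(x)$, which is $\Poi(AX)$ off $U$. Define a second process using $\Poi(\mu+F(x))$ instead, until the first generation in which $\mu<\mu_0$ somewhere on $U$, and let it evolve as a BRW from that generation on.

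The likelihood ratio shows that $\Poi(\mu)+1$ and $\Poi(\mu+1)$ are at distance $O(1/\mu)$. So the two processes can be coupled with failure probability at most $\P[A\tilde L<\mu_0\text{ somewhere on }U]+C\eps$. Now $\mu+F=AX+PF$, where $AX\geq\mu_0/2$ on $U$ before the switch. The relative entropy of $\Poi(u)$ with respect to $\Poi(v)$ is at most $(u-v)^2/v$. Hence the second process has relative entropy at most $2\eps$ with respect to the BRW, up to time $\tau$. Apply Pinsker's inequality.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:main}}\label{subsec:proof_main}
Clearly $W_\infty$ is $\cT$-measurable. Let $h$ be a bounded tail variable and $h_t(L_t)=\E[h\mid L_t]$, with $h_t=0$ on unreachable states. By the Markov property and martingale convergence we may take $h=\limsup_th_t(L_t)$. It suffices to prove that $h(L)=h(L')$ a.s., since then $h$ has conditional variance zero given $W_\infty$. This is clear on extinction, so we condition on survival.

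Let $\tilde L^1$ and $\tilde L^2$ be BRWs started with $N$ particles each at $x_0$, independent of each other and of $(L,L')$. Put $\tilde L=\tilde L^1+\tilde L^2$.

\step{Step 1.} The added particles do not affect $h$. Indeed, if $\mu=AL(x_0)\geq N^3$, then $\Poi(\mu)+2N$ and $\Poi(\mu)$ are at distance $O(N^{-1/2})$. On this event, the conditional laws of $(L_t+\tilde L_t)_{t\geq t_0}$ and $(L_t)_{t\geq t_0}$ given $L_{t_0-1}$ are therefore close. By~\eqref{eq:center}, and since $h_t(L_t)\to h$ a.s., we get $\sup_{t\geq t_0}|h_t(L_t+\tilde L_t)-h_{t_0-1}(L_{t_0-1})|\to0$ in probability. Hence
\begin{equation}\label{eq:invisible}
\sup_{t\geq t_0}|h_t(L_t+\tilde L_t)-h(L)|\to0\qquad\text{in probability},
\end{equation}
and the same holds for $L'$.

\step{Step 2.} Let $\nu$ be given by Lemma~\ref{lem:bursts} for $\tilde L^2$. It is independent of $(L,L')$, so the results of Sections~\ref{subsec:slab} and~\ref{subsec:energy} apply to the corresponding $L''$, $D$ and $\tau$. By Proposition~\ref{prop:coupling}, the pairs $(L'',\tilde L)$ and $(L',\tilde L)$ are close in total variation. Also $h(L'')=h(L')$. So~\eqref{eq:invisible} gives
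\begin{equation}\label{eq:two}
h_\tau(L_\tau+\tilde L_\tau)\to h(L),\qquad h_\tau(L_\tau+D_\tau+\tilde L_\tau)\to h(L')\qquad\text{in probability}.
\end{equation}

\step{Step 3.} For $t\leq\tau$ let $\chi=(1-(\tau-t)/r(x))_+$. Let $\phi$ be the function of $y$ that equals $1$ for $y\leq\sqrt s$, vanishes for $y\geq2\sqrt s$, and is linear in between. Define
$$
F^1=\lceil\chi(1-\phi)D\rceil,\qquad F^2=\lfloor\chi\phi D\rfloor\qquad(t\leq\tau),
$$
and $F^1=F^2=0$ for $t>\tau$. Then $F^1_\tau+F^2_\tau=D_\tau$. The gradients of $\chi\phi$ and $\chi(1-\phi)$ are $O(1/r)$. Hence, for $t\leq\tau$,
$$
(PF^i)^2\leq C(w\cD+1),\qquad (F^i)^*\leq r\sqrt{w\cD}+1 .
$$
The sets $U$ of Lemma~\ref{lem:shift} lie in $\cC\cap\{D^*\neq0\}$, with $y\geq\sqrt s/2$ for $F^1$ and $y\leq3\sqrt s$ for $F^2$.

Let $\mathcal H$ be generated by $L$, $L'$, $\tau$ and the history of $\tilde L^2$ up to time $\nu$. Given $\mathcal H$, the $F^i$ are deterministic, and $\tilde L^1$ and $(\tilde L^2_t)_{t\geq\nu}$ are independent BRWs. We apply Lemma~\ref{lem:shift} twice.

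For $F^1$ and $\tilde L^1$ take $\tau_0=t_0$ and $\mu_0=n^{-o(1)}w$, as provided by~\eqref{eq:lower}. On $U$ the weight $w$ exceeds every power of $n$. So Proposition~\ref{prop:energy} gives $\eps\preceq n^{-0.03}$ whp.

For $F^2$ and $\tilde L^2$ take $\tau_0=\nu$ and $\mu_0=n^{0.005-o(1)}w$, as provided by Lemma~\ref{lem:bursts}. Whp $w\geq n^{-0.002}$ on $U$. Only $\preceq1$ sites of $U$ have $y\leq b'$, and at the others $w$ exceeds every power of $n$. So Proposition~\ref{prop:energy} gives $\eps\preceq n^{-0.003}$ whp.

In both cases the conditional probability that $A\tilde L^i<\mu_0$ somewhere on $U$ tends to $0$ in probability. Therefore the total variation distance between the conditional laws of $\tilde L_\tau+D_\tau$ and $\tilde L_\tau$, given $\mathcal H$, tends to $0$ in probability. Taking conditional expectations in~\eqref{eq:two}, we obtain $h(L)=h(L')$ a.s.\qed

\subsection{Proof of Proposition~\ref{prop:generic}}
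Assumption D is an open condition, by compactness. For $z=\e^{\beta/2+i\theta}$,
$$
\partial_\beta\log\rho=\Re\frac{zm'(z)}{m(z)}-\varphi'(\beta),\qquad \partial_\theta\log\rho=-2\Im\frac{zm'(z)}{m(z)} .
$$
So its first part holds if $1$ is a regular value of $\rho$. Multiplying $\vartheta$ by $\lambda>0$ multiplies $\rho$ by $\lambda$. By the theorems of Sard and Fubini, the first part holds for almost every $\vartheta$.

For the second part, use as smooth coordinates $\beta_+$ and the probability vector $\pi_j=\vartheta_j\e^{\beta_+j-\varphi(\beta_+)}$, whose mean is $\Gamma_+$. On the circle $|z|^2=\e^{\beta_+}$,
$$
\rho=\Bigl|\sum_j\pi_j\e^{-\beta_+(j-\Gamma_+)/2+ij\theta}\Bigr|^2 .
$$
At fixed $\pi$, the derivative of $\log\rho$ in $\beta_+$ is $\Gamma_+-\Re(zm'/m)$. On the open set of intensities satisfying the first part, $1$ is thus a regular value of $(\vartheta,\theta)\mapsto\rho$. By the parametric transversality theorem, it is a regular value of $\theta\mapsto\rho$ for almost every $\vartheta$. The circle $|z|^2=\e^{\beta_-}$ is symmetric.

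Let $J=\{0,1\}$. Then $zm'/m$ is real only for real $z$. For $z<0$ we have $m(z)^2\leq\max\{\vartheta_0^2,\vartheta_1^2z^2\}<m(z^2)$. For $z=\e^{\beta/2}$ with $\beta\in[\beta_-,\beta_+]\setminus\{0\}$, strict convexity gives $\varphi(\beta/2)>\varphi(\beta)-\beta\varphi'(\beta)/2\geq\varphi(\beta)/2$, so $\rho(z)>1$; also $\rho(1)>1$. Thus Assumption D holds. Finally, $\Lambda$ is the disc
$$
\vartheta_1(1-\vartheta_1)|z|^2-2\vartheta_0\vartheta_1\Re z+\vartheta_0(1-\vartheta_0)<0 .\eqno\qed
$$

\subsection{Proof of Corollary~\ref{cor:harmonic}}
A bounded martingale $h_n(L_n)$ converges to a tail variable, which equals $f(W_\infty)$ by Theorem~\ref{theo:main}. Conversely, the Markov property shows that $\E[f(W_\infty)\mid L_n]$ is a martingale. This proves (a). For $n\geq j$, the Markov property also gives $\P[B\mid L_n]=\P[B\mid L_n,L_{n+1},\ldots]$. This reverse martingale converges a.s.\ to $\P[B\mid\cT]$, which proves (b).\qed

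\end{document}
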